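\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\cN}{\underline{\mathrm{N}}}
\newcommand{\cS}{\underline{\mathrm{S}}}
\newcommand{\cD}{\underline{\Delta}}
\newcommand{\cDu}{\underline{\Delta}^{\mathrm{u}}}
\newcommand{\Du}{\Delta^{\mathrm{u}}}
\newcommand{\cO}{\overline{\nabla}}
\newcommand{\cOu}{\overline{\nabla}_{\mathrm{u}}}
\newcommand{\Ou}{\nabla_{\mathrm{u}}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\br}{\boldsymbol{r}}
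\newcommand{\wh}{\widehat}

\begin{document}

\title[A diagonal retraction for nerves of bicategories]
{A Diagonal Retraction for the Nerves of a Bicategory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carrasco, Cegarra and Garz\'on proved that the canonical maps between ten nerves of a bicategory
become homotopy equivalences after geometric realization. This paper gives a short proof of their
theorem. The hard step is to compare the simplicial set of lax functors $[n]\rightsquigarrow\C$ with
the simplicial category of lax functors and icons. We do this with one formula: a chain
$F^0\Leftarrow\cdots\Leftarrow F^n$ of lax functors on $[n]$ has a diagonal, the lax functor with
edges $F^i_{ij}$, and taking diagonals is a deformation retraction for formal reasons. The same
argument proves their homotopy colimit theorem for diagrams of bicategories.
\end{abstract}

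\maketitle

\section{Introduction and summary}

An $n$-simplex of the nerve of a category is a string of $n$ composable arrows or, equivalently, a
functor defined on $[n]$. For a bicategory $\C$ these descriptions differ, and the second has many
variants. Carrasco, Cegarra and Garz\'on \cite{ccg} arranged ten of the resulting nerves in a
commutative diagram
\begin{equation}\label{A}\tag{A}
\begin{gathered}
\xymatrix@R=18pt{
&&\cN\C\ar@{~>}[d]^{J}\ar@{~>}[dl]\ar@{~>}[dr]&&\\
\cD\C&\cDu\C\ar[l]&\cS\C\ar[l]\ar[r]&\cOu\C\ar[r]&\cO\C\\
\Delta\C\ar[u]&\Du\C\ar[l]\ar[u]&&\Ou\C\ar[u]\ar[r]&\nabla\C.\ar[u]}
\end{gathered}
\end{equation}
At the top is the pseudo-simplicial category of composable strings. The middle row consists of
simplicial categories, among them the 2-nerve $\cS\C$ of Lack and Paoli \cite{lp}. The bottom row
consists of simplicial sets, among them the nerves of Street \cite{street} and Duskin \cite{duskin}.
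The main theorem of \cite{ccg} reads as follows.
\begin{quote}
\emph{For every small bicategory $\C$, each arrow of \eqref{A} induces a homotopy equivalence on
classifying spaces.}
\end{quote}

The two upper rows can be compared one dimension at a time, by adjunctions. The difficulty is in the
four arrows from the bottom row to the middle one, which need not be equivalences dimension by
dimension. In \cite{ccg} one passes to a bisimplicial set and deforms each of its rows onto the
preceding one. The homotopy operators are defined by cases on vertices, edges and triangles, and
most of their verification is left to the reader. Cegarra and Heredia \cite{ch} follow the same plan
for tricategories. For 2-categories, the comparison of the geometric and double nerves goes back to
Bullejos and Cegarra \cite{bc}. Ara and Maltsiniotis \cite{am} extend that comparison to strict
$n$-categories, using a quotient of the Gray tensor product and retractions of orientals.

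Here those four arrows are treated by writing down a homotopy inverse. The classifying space of
$\cD\C$ is the realization of a simplicial set whose $n$-simplices are chains
$F^0\Leftarrow\cdots\Leftarrow F^n$ of lax functors $[n]\rightsquigarrow\C$. Think of each $F^k$ as
a triangular matrix of 1-cells $F^k_{ij}$, and form the matrix that takes its $i$th row from $F^i$:
\[
(\delta F)_{ij}=F^i_{ij}.
\]
This is again a lax functor, and we prove:
\begin{quote}
\emph{The map $\delta$ is a strong deformation retraction of $\B\cD\C$ onto $\B\Delta\C$, and of
$\B\cDu\C$ onto $\B\Du\C$.}
\end{quote}
The homotopies require no bicategorical computation. They come from the fact that monotone maps of
ordinals preserve minima (Lemma \ref{retract}). There is no row-by-row argument and no
strictification, and the normalization step of \cite{ccg} is not needed. The same lemma gives the
other major result of \cite{ccg}, the homotopy colimit theorem, without the comparison between the
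diagonal and the codiagonal of a bisimplicial set \cite{cr} on which the original proof rests.

The contribution of this paper is Lemma \ref{retract} and its two applications. The adjunction
between the upper rows is not new. It appears for normal lax functors in \cite[\S6]{ccg}, and the
direct comparison of $\cN\C$ with $\cD\C$ is in \cite[\S6]{chr}; we include a full proof. The
retraction also has relatives. Waldhausen \cite[\S1.4]{wald} compares a simplicial groupoid with its
simplicial set of objects. Thomas \cite{thomas} retracts the diagonal nerve of a simplicial group
onto $\overline W$ by explicit formulas, which use inverses. On chains of strict 2-functors,
$\delta$ has the same form as the known map from the diagonal nerve of a simplicially enriched
category to its coherent nerve (see \cite{arakawa}). Joining two monotone maps through their minimum
is a standard device in the homotopy theory of posets.

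Section 2 fixes notation and states the classical facts that we use. Section 3 defines the diagram
\eqref{A}. Section 4 contains the whole proof of the main theorem. Section 5, on which that proof
does not depend, treats homotopy colimits.

\section{Preliminaries}

All categories and bicategories to which we apply nerves are small. Our conventions are those of
\cite{ccg}.

\subsection{Classifying spaces of categories}
The ordinal $[n]$ is a category with one arrow $j\to i$ whenever $i\le j$. We write $A^{[n]}$ for
the category of functors $x\colon[n]\to A$, and $x^k$ for the value of $x$ at $k$. These functors
are the $n$-simplices of the nerve of $A$, whose realization is $\B A$. The realization of a
simplicial set $S$ is also written $\B S$. A functor with a left or right adjoint induces a homotopy
equivalence on classifying spaces, and there is a natural homeomorphism $\B A\cong\B(A^{\op})$
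fixing the vertices \cite[\S1, \S2]{quillen}.

\subsection{Classifying spaces of simplicial and pseudo-simplicial categories}
For a simplicial category $X\colon\Delta^{\op}\to\mathbf{Cat}$, the space $\B X$ is the realization
of $[n]\mapsto\B X_n$. It is naturally homeomorphic \cite[\S1]{quillen} to the realization of the
diagonal simplicial set
\[
\D X\colon[n]\mapsto\{\text{functors }x\colon[n]\to X_n\},
\]
on which $a\colon[q]\to[n]$ acts by $x\mapsto a^*xa$. The simplicial set of objects $\Ob X$ is a
discrete simplicial subcategory of $X$. Its inclusion induces the map $\iota\colon\Ob X\to\D X$ that
sends an object to the constant functor at that object.

The classifying space of a pseudo-simplicial category $X$ is that of its Grothendieck construction
$\int_\Delta X$. For strict $X$ the two definitions agree up to natural homotopy equivalence
(\cite[Theorem 1.2]{thomason} and \cite[XII, 4.3]{bk}). This is how the three arrows leaving $\cN\C$
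in \eqref{A} induce maps of spaces. We use the usual invariance property of this construction.

\begin{theorem}[{\cite[Corollary 3.3.1]{thomason}}]\label{level}
If $f\colon X\rightsquigarrow Y$ is a pseudo-simplicial functor and every
$\B f_n\colon\B X_n\to\B Y_n$ is a homotopy equivalence, then so is $\B f\colon\B X\to\B Y$.
\end{theorem}

For strict $X$, $Y$ and $f$, this is the realization lemma \cite[IV, Proposition 1.7]{gj}.

\subsection{Lax functors and icons}
In a bicategory $\C$, vertical composition is written $\cdot$ and horizontal composition $\circ$.
The constraints are $\ba\colon u\circ(v\circ w)\Rightarrow(u\circ v)\circ w$,
$\bl\colon1\circ u\Rightarrow u$ and $\br\colon u\circ1\Rightarrow u$.

A \emph{lax functor} $F\colon[n]\rightsquigarrow\C$ consists of objects $Fi$, 1-cells
$F_{ij}\colon Fj\to Fi$, and 2-cells $\wh F_{ijk}\colon F_{ij}\circ F_{jk}\Rightarrow F_{ik}$ and
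$\wh F_i\colon1_{Fi}\Rightarrow F_{ii}$ such that, for $i\le j\le k\le\ell$,
\begin{gather}
\wh F_{ij\ell}\cdot(1\circ\wh F_{jk\ell})=\wh F_{ik\ell}\cdot(\wh F_{ijk}\circ1)\cdot\ba,
\tag{L1}\label{L1}\\
\wh F_{iij}\cdot(\wh F_i\circ1)=\bl,\qquad \wh F_{ijj}\cdot(1\circ\wh F_j)=\br.\tag{L2}\label{L2}
\end{gather}
It is \emph{normal} if the $\wh F_i$ are identities, and a \emph{homomorphism} if all the
$\wh F_{ijk}$ and $\wh F_i$ are invertible.

An \emph{icon} $\alpha\colon E\Rightarrow F$, called in \cite{ccg} a lax transformation relative to
objects, exists only when $Ei=Fi$ for all $i$. It is then a family of 2-cells
$\alpha_{ij}\colon E_{ij}\Rightarrow F_{ij}$ such that, for $i\le j\le k$,
\begin{gather}
\alpha_{ik}\cdot\wh E_{ijk}=\wh F_{ijk}\cdot(\alpha_{ij}\circ\alpha_{jk}),\tag{I1}\label{I1}\\
\alpha_{ii}\cdot\wh E_i=\wh F_i.\tag{I2}\label{I2}
\end{gather}
Icons compose componentwise. Reversing the 2-cells of $\C$ gives a bicategory $\C^{\co}$, and an
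\emph{oplax functor} to $\C$ is a lax functor to $\C^{\co}$.

\section{The nerves of a bicategory}

We recall the objects and arrows of \eqref{A} from \cite[\S\S3--5]{ccg}.

\begin{definition}
The simplicial category $\cD\C$ has in dimension $n$ the lax functors $[n]\rightsquigarrow\C$ and
their icons; simplicial operators act by precomposition. Its full simplicial subcategories $\cDu\C$
and $\cS\C$ consist of the normal lax functors and the normal homomorphisms, respectively. Using
oplax and normal oplax functors, still with icons $(E_{ij}\Rightarrow F_{ij})$ in $\C$ as arrows
from $E$ to $F$, gives
\begin{equation}\label{dual}
\cO\C_n=\big(\cD(\C^{\co})_n\big)^{\op},\qquad \cOu\C_n=\big(\cDu(\C^{\co})_n\big)^{\op}.
\end{equation}
The \emph{geometric nerves} $\Delta\C$, $\Du\C$, $\Ou\C$ and $\nabla\C$ are the simplicial sets of
objects of $\cD\C$, $\cDu\C$, $\cOu\C$ and $\cO\C$.
\end{definition}

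The functor $\cS\C\to\cOu\C$ inverts the structure 2-cells of a homomorphism and keeps the
components of an icon. The other strict arrows of \eqref{A} are inclusions.

\begin{definition}
The \emph{pseudo-simplicial nerve} $\cN\C$ has $\cN\C_0=\Ob\C$ and
\[
\cN\C_n=\coprod_{x_0,\dots,x_n}\C(x_1,x_0)\times\cdots\times\C(x_n,x_{n-1}).
\]
Outer faces drop a factor, inner faces compose two adjacent factors, and degeneracies insert an
identity. The \emph{classifying space} $\B\C$ is that of $\cN\C$.

The pseudo-simplicial functor $J\colon\cN\C\rightsquigarrow\cS\C$ is given, on strings
$u=(u_1,\dots,u_n)$ of 1-cells or of 2-cells, by
\[
(J_nu)_{ii}=1,\qquad (J_nu)_{ij}=(\cdots(u_{i+1}\circ u_{i+2})\circ\cdots)\circ u_j\quad(i<j).
\]
The two slanted arrows of \eqref{A} are the composites through $\cS\C$.
\end{definition}

The structure 2-cells of $J_nu$, and the isomorphisms $b^*a^*\cong(ab)^*$ and $J_qa^*\cong a^*J_n$,
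are the canonical ones built from $\ba$, $\bl$, $\br$ and their inverses. Each axiom they must
satisfy equates two canonical 2-cells between the same two formal composites, so it holds by the
coherence theorem \cite{mp}. Of this construction we use only the following. Let $P_n$ be the
\emph{Segal projection}, which sends a lax or oplax functor $F$ to $(F_{01},\dots,F_{n-1,n})$ in
$\cN\C_n$ (to $F0$ if $n=0$) and acts likewise on icons. Then
\begin{equation}\label{PJ}
P_nJ_n=1.
\end{equation}

\section{The homotopy invariance theorem}

\begin{theorem}[{\cite[Theorem 6.1]{ccg}}]\label{main}
For every bicategory $\C$, each arrow of \eqref{A} induces a homotopy equivalence on classifying
spaces.
\end{theorem}

This will follow from Theorem \ref{lower}, which joins the bottom row to the middle one, and Theorem
\ref{upper}, which joins the middle row to the top. The first rests on a lemma that does not mention
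bicategories.

\begin{definition}
A \emph{diagonal operator} on a simplicial category $X$ is a family of functors
$\delta\colon X_n^{[n]}\to X_n$, $n\ge0$, such that
\begin{enumerate}
\item[(D1)] $\delta$ is a left inverse of the constant diagram functor $X_n\to X_n^{[n]}$;
\item[(D2)] $a^*\delta(x)=\delta(a^*xa)$ for each $a\colon[q]\to[n]$ and each object or arrow $x$
of $X_n^{[n]}$.
\end{enumerate}
\end{definition}

On objects, a diagonal operator is a simplicial map $\delta\colon\D X\to\Ob X$ with $\delta\iota=1$.

\begin{lemma}\label{retract}
If $\delta$ is a diagonal operator on $X$, then $\iota\delta$ is joined to the identity of $\D X$ by
two simplicial homotopies, both stationary on $\Ob X$. Hence $\B\Ob X$ is a strong deformation
retract of $\B X$.
\end{lemma}

\begin{proof}
Let $x\in\D X_n$ and let $\mu\colon[n]\times[n]\to[n]$ be monotone. Regard $x\mu$ as a functor
$[n]\to X_n^{[n]}$ and compose it with $\delta$. This gives a simplex $x_\mu\in\D X_n$, with
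\[
(x_\mu)^k=\delta\big(i\mapsto x^{\mu(k,i)}\big).
\]
If $\mu(k,i)=i$, then $x_\mu=\iota\delta x$. If $\mu(k,i)=k$, or if $x$ is constant, then $x_\mu=x$
by (D1). If $a\colon[q]\to[n]$ and a monotone $\nu\colon[q]\times[q]\to[q]$ satisfy
$\mu(ak,ai)=a\nu(k,i)$, then (D2) gives
\begin{equation}\label{nat}
a^*x_\mu a=(a^*xa)_\nu,
\end{equation}
both sides being the functor $k\mapsto\delta(i\mapsto a^*x^{\mu(ak,ai)})$.

For a simplex $t\colon[n]\to[1]$ of $\Delta[1]$, put
\[
\mu_t(k,i)=\begin{cases}\min(k,i)&\text{if }t(k)=0,\\ k&\text{if }t(k)=1,\end{cases}
\qquad\quad \mu'_t(k,i)=\mu_t(i,k).
\]
These maps are monotone, because $t$ is monotone and $\min(k,i)\le k$. Every $a\colon[q]\to[n]$
preserves minima, so $\mu_t(ak,ai)=a\mu_{ta}(k,i)$, and likewise for $\mu'$. By \eqref{nat},
\[
(x,t)\mapsto x_{\mu_t}\qquad\text{and}\qquad(x,t)\mapsto x_{\mu'_t}
\]
are therefore simplicial maps $\D X\times\Delta[1]\to\D X$. They fix the constant functors, and they
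agree at $t=0$. At $t=1$ the first is the identity and the second is $\iota\delta$.
\end{proof}

\begin{theorem}\label{lower}
The spaces $\B\Delta\C$, $\B\Du\C$, $\B\Ou\C$ and $\B\nabla\C$ are strong deformation retracts of
$\B\cD\C$, $\B\cDu\C$, $\B\cOu\C$ and $\B\cO\C$, respectively.
\end{theorem}

\begin{proof}
We construct a diagonal operator on $\cD\C$. A functor $F\colon[n]\to\cD\C_n$ consists of lax
functors $F^0,\dots,F^n$, all with the same objects, and icons $\tau^{ij}\colon F^j\Rightarrow F^i$
for $i\le j$, with $\tau^{ii}=1$ and $\tau^{ij}\cdot\tau^{jk}=\tau^{ik}$. Let $K=\delta F$ have those
objects, and set
\begin{equation}\label{delta}
K_{ij}=F^i_{ij},\qquad \wh K_{ijk}=\wh F^i_{ijk}\cdot(1\circ\tau^{ij}_{jk}),\qquad
\wh K_i=\wh F^i_i.
\end{equation}
Each axiom for $K$ with first index $i$ reduces to the same axiom for $F^i$. To see this for
\eqref{L1}, put $\omega=1\circ(\tau^{ij}_{jk}\circ\tau^{ik}_{k\ell})$. By \eqref{I1} for $\tau^{ij}$,
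\begin{align*}
\wh K_{ij\ell}\cdot(1\circ\wh K_{jk\ell})
&=\wh F^i_{ij\ell}\cdot\big(1\circ(\tau^{ij}_{j\ell}\cdot\wh F^j_{jk\ell}\cdot
(1\circ\tau^{jk}_{k\ell}))\big)\\
&=\wh F^i_{ij\ell}\cdot(1\circ\wh F^i_{jk\ell})\cdot\omega,\\
\intertext{and by interchange and the naturality of $\ba$,}
\wh K_{ik\ell}\cdot(\wh K_{ijk}\circ1)\cdot\ba
&=\wh F^i_{ik\ell}\cdot(\wh F^i_{ijk}\circ1)\cdot
\big((1\circ\tau^{ij}_{jk})\circ\tau^{ik}_{k\ell}\big)\cdot\ba\\
&=\wh F^i_{ik\ell}\cdot(\wh F^i_{ijk}\circ1)\cdot\ba\cdot\omega.
\end{align*}
These agree by \eqref{L1} for $F^i$. The equations \eqref{L2} for $K$ are those for $F^i$, because
$\tau^{ii}=1$ and, by \eqref{I2}, $\tau^{ij}_{jj}\cdot\wh F^j_j=\wh F^i_j$.

Now let $\varphi\colon F\to G$ be a natural transformation, with components
$\varphi^i\colon F^i\Rightarrow G^i$, and write $\sigma^{ij}$ for the transition icons of $G$. Set
$(\delta\varphi)_{ij}=\varphi^i_{ij}$. This family satisfies \eqref{I2} because $\varphi^i$ does. It
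satisfies \eqref{I1} because $\varphi^i$ does and
$\varphi^i\cdot\tau^{ij}=\sigma^{ij}\cdot\varphi^j$:
\[
\varphi^i_{ik}\cdot\wh F^i_{ijk}\cdot(1\circ\tau^{ij}_{jk})
=\wh G^i_{ijk}\cdot\big(\varphi^i_{ij}\circ(\varphi^i_{jk}\cdot\tau^{ij}_{jk})\big)
=\wh G^i_{ijk}\cdot(1\circ\sigma^{ij}_{jk})\cdot(\varphi^i_{ij}\circ\varphi^j_{jk}).
\]
Since icons compose componentwise, $\delta$ is a functor. Condition (D1) holds because a constant
diagram has all $\tau^{ij}=1$. Condition (D2) holds because both of its sides are obtained by
writing $ai,aj,ak$ for $i,j,k$ in the defining formulas. If every $F^i$ is normal then so is
$\delta F$, so $\delta$ restricts to $\cDu\C$.

Lemma \ref{retract} now gives the first two assertions. Applied to $\C^{\co}$, they give the other
two, by \eqref{dual} and the natural homeomorphism $\B A\cong\B(A^{\op})$.
\end{proof}

\begin{theorem}\label{upper}
For each of the five simplicial categories $X$ in the middle row of \eqref{A}, the pseudo-simplicial
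functor $\cN\C\rightsquigarrow\cS\C\to X$ induces a homotopy equivalence $\B\C\to\B X$.
\end{theorem}

\begin{proof}
Let $E,F\colon[n]\rightsquigarrow\C$ be lax functors, with $E$ a homomorphism. We claim that
\begin{equation}\label{spine}
P_n\colon\cD\C_n(E,F)\longrightarrow\cN\C_n(P_nE,P_nF)
\end{equation}
is a bijection. Both sets are empty unless $E$ and $F$ agree on objects, so assume that they do, and
let 2-cells $\alpha_{i,i+1}$ be given. As the structure 2-cells of $E$ are invertible, \eqref{I2}
has a unique solution $\alpha_{ii}$, and the equations \eqref{I1} at $(i,j,j+1)$, $i<j$, determine
the remaining $\alpha_{i,j+1}$ recursively. It remains to prove the other instances of \eqref{I1}.

At $(i,i,j)$, precompose with the invertible cell $\wh E_i\circ1$. By \eqref{I2} and \eqref{L2}, the
equation becomes $\alpha_{ij}\cdot\bl=\bl\cdot(1\circ\alpha_{ij})$, which is the naturality of
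$\bl$. In the same way, precomposing with $1\circ\wh E_j$ reduces the equation at $(i,j,j)$ to the
naturality of $\br$. At $(i,j,\ell)$ with $i<j<\ell-1$, use induction on $\ell$ and put $k=\ell-1$.
Then \eqref{I1} holds at $(i,k,\ell)$ and $(j,k,\ell)$ by construction, and at $(i,j,k)$ by
construction or induction. Together with \eqref{L1} for $E$ and $F$, this gives
\begin{align*}
\alpha_{i\ell}\cdot\wh E_{ij\ell}\cdot(1\circ\wh E_{jk\ell})
&=\alpha_{i\ell}\cdot\wh E_{ik\ell}\cdot(\wh E_{ijk}\circ1)\cdot\ba\\
&=\wh F_{ik\ell}\cdot(\wh F_{ijk}\circ1)\cdot
\big((\alpha_{ij}\circ\alpha_{jk})\circ\alpha_{k\ell}\big)\cdot\ba\\
&=\wh F_{ij\ell}\cdot(1\circ\wh F_{jk\ell})\cdot
\big(\alpha_{ij}\circ(\alpha_{jk}\circ\alpha_{k\ell})\big)\\
&=\wh F_{ij\ell}\cdot(\alpha_{ij}\circ\alpha_{j\ell})\cdot(1\circ\wh E_{jk\ell}).
\end{align*}
Cancelling $1\circ\wh E_{jk\ell}$ proves the claim.

Take $E=J_nu$. By \eqref{PJ}, the bijections \eqref{spine} say that $J_n\colon\cN\C_n\to X_n$ is left
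adjoint to $P_n$ when $X_n$ is $\cD\C_n$ or one of its full subcategories $\cDu\C_n$ and $\cS\C_n$.
By \eqref{dual}, the claim for $\C^{\co}$ says that $J_n$ is right adjoint to $P_n$ when $X_n$ is
$\cO\C_n$ or $\cOu\C_n$. In all five cases each $\B J_n$ is a homotopy equivalence, and Theorem
\ref{level} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{upper} covers the three arrows leaving $\cN\C$ and, by the two-out-of-three property,
the four arrows of the middle row. Theorem \ref{lower} covers the four arrows from the bottom row to
the middle one. The two arrows of the bottom row follow by two-out-of-three in the two commutative
squares.
\end{proof}

\begin{remark}
The operator $\delta$ does not in general restrict to $\cS\C$, since the cells $\tau^{ij}_{jk}$ in
\eqref{delta} need not be invertible. This agrees with the observation in \cite[\S6]{ccg} that
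$\Ob\cS\C$ need not have the homotopy type of $\B\C$.
\end{remark}

\section{The homotopy colimit theorem for bicategories}

Let $\C\colon I^{\op}\to\mathbf{Bicat}$ be a functor to the category of bicategories and
homomorphisms, sending $f\colon j\to i$ to $f^*\colon\C_i\rightsquigarrow\C_j$. Its
\emph{Grothendieck construction} $\int_I\C$ has as objects the pairs $(x,i)$ with $x\in\Ob\C_i$. The
hom-category from $(y,j)$ to $(x,i)$ is $\coprod_{f\colon j\to i}\C_j(y,f^*x)$, and composition is
$(u,f)\circ(v,g)=(g^*u\circ v,fg)$. The associativity constraint at $(u,f),(v,g),(w,h)$ is
$(\wh{h^*}\circ1)\cdot\ba$. The unit constraints at $(u,f)$ are $\bl\cdot(\wh{f^*}\circ1)^{-1}$ and
$\br$.

We need the description of the simplices of $\Delta\int_I\C$ found in \cite[\S7]{ccg}, and we recall
why it holds. A lax functor $[n]\rightsquigarrow\int_I\C$ consists of a functor $G\colon[n]\to I$ and
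cells $Fi$, $F_{ij}$, $\wh F_{ijk}$, $\wh F_i$, each lying in $\C_{Gm}$ where $m$ is its last index.
Transport to $\C_{Gm}$ all the cells with indices at most $m$:
\begin{align*}
F^{(m)}i&=G_{im}^*Fi,&\wh F^{(m)}_i&=G_{im}^*\wh F_i\cdot\wh{G_{im}^*},\\
F^{(m)}_{ij}&=G_{jm}^*F_{ij},&\wh F^{(m)}_{ijk}&=G_{km}^*\wh F_{ijk}\cdot\wh{G_{km}^*}.
\end{align*}
This is the unique family in which $F^{(m)}$ contains the given cells of last index $m$ and
\begin{equation}\label{compat}
F^{(m)}|_{[k]}=G_{km}^*F^{(k)}\qquad(k\le m).
\end{equation}
By the form of the constraints of $\int_I\C$, the axioms \eqref{L1} and \eqref{L2} with last index
$m$ are the same for $F$ as for $F^{(m)}$. The axioms for $F^{(m)}$ with last index $k<m$ follow from
\eqref{compat} once $F^{(k)}$ is a lax functor. So, by induction on $m$, the $n$-simplices of
$\Delta\int_I\C$ are the pairs $(G,F)$ in which $F$ is a family of lax functors
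$F^{(m)}\colon[m]\rightsquigarrow\C_{Gm}$, $0\le m\le n$, satisfying \eqref{compat}. An operator $a$
sends $(G,F)$ to $\big(Ga,(F^{(am)}a|_{[m]})_m\big)$.

An $n$-simplex of the Bousfield--Kan homotopy colimit $\hocolim_I\Delta\C$ is a functor
$G\colon[n]\to I$ together with one lax functor $E\colon[n]\rightsquigarrow\C_{G0}$. An operator $a$
sends $(G,E)$ to $(Ga,G_{0,a0}^*Ea)$.

\begin{theorem}[{\cite[\S7]{ccg}}]
The natural map
\[
\textstyle\eta\colon\hocolim_I\Delta\C\longrightarrow\Delta\int_I\C,\qquad
\eta(G,E)=\big(G,(G_{0m}^*E|_{[m]})_m\big),
\]
is a weak homotopy equivalence.
\end{theorem}

\begin{proof}
Define a simplicial category $X$ with $\Ob X=\Delta\int_I\C$. An arrow $(G',F')\to(G,F)$ is a natural
transformation $\theta\colon G'\Rightarrow G$ such that $F'^{(m)}=\theta_m^*F^{(m)}$ for all $m$, and
$a^*\theta=\theta a$.

Let $x\colon[n]\to X_n$ be a functor, with values $(G^k,F^k)$ and transition arrows $\theta^{km}$.
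Define $\delta x=(G,F)$ by
\[
Gm=G^mm,\qquad G_{km}=\theta^{km}_k\,G^m_{km},\qquad F^{(m)}=(F^m)^{(m)}.
\]
Here $G$ is the diagonal of a functor $[n]\times[n]\to I$, and \eqref{compat} holds because
\[
F^{(m)}|_{[k]}=(G^m_{km})^*(F^m)^{(k)}=(G^m_{km})^*(\theta^{km}_k)^*(F^k)^{(k)}=G_{km}^*F^{(k)}.
\]
On arrows put $(\delta\varphi)_m=\varphi^m_m$. Conditions (D1) and (D2) follow by substitution, as in
Theorem \ref{lower}. By Lemma \ref{retract}, $\delta\colon\D X\to\Delta\int_I\C$ is a weak homotopy
equivalence.

Let $Y\subseteq X$ be the full simplicial subcategory on the pairs with $G$ constant. By
\eqref{compat}, an object of $Y_n$ is a pair $(i,E)$ with $E\colon[n]\rightsquigarrow\C_i$, and an
arrow $(j,E')\to(i,E)$ is an $f\colon j\to i$ with $E'=f^*E$. Hence $\D Y=\hocolim_I\Delta\C$, and
$\eta$ is the restriction of $\delta$ to $\D Y$.

For $(G,F)$ in $X_n$, the arrows $G_{mn}$ form an arrow $(Gn,F^{(n)})\to(G,F)$, by \eqref{compat}.
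Every arrow $\theta$ from an object of $Y_n$ to $(G,F)$ factors uniquely through it, by way of
$\theta_n$. So each inclusion $Y_n\subseteq X_n$ has a right adjoint. By the realization lemma,
$\D Y\to\D X$ is a weak homotopy equivalence, and therefore so is $\eta$.
\end{proof}

\begin{remark}
For diagrams of categories this is Thomason's theorem \cite[Theorem 1.2]{thomason}, which the proof
just given does not use.
\end{remark}

\end{document}
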